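\documentclass{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}

\title{Characteristic numbers and smoothability of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the characteristic numbers of a finite commutative $\CC$-algebra can prove that it is not smoothable. Four of them characterise the apolar algebra of the symmetric $3\times3$ determinant, a non-smoothable Gorenstein algebra of the least possible dimension, $14$. Consequently, the Lorentzian polynomial of a $1$-generic tensor can distinguish cactus rank from border rank. We also give an infinite family of non-Gorenstein examples. In the opposite direction, we prove that the mixed Eulerian bound holds for every very compressed algebra, smoothable or not. After a Kronecker product with a fixed tensor, the analogous bound does fail for explicit algebras of this kind.
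\end{abstract}

\noindent\textbf{\textit{Keywords:}} characteristic number, smoothable algebra, Gorenstein algebra, variety of complete quadrics, cactus rank, border rank, Hilbert scheme of points

\noindent\textbf{\textit{MSC Classes:}} 14C05, 14C17, 14N07, 13H10, 13D10

\section{Introduction}

An algebra of dimension $n$ is \emph{smoothable} if it is a flat limit of copies of $\CC^n$. Non-smoothable algebras have been known since the work of Iarrobino \cite{Iar72}, but there are few ways to recognise them. The problem also matters in complexity theory. The structure tensor of an algebra has minimal border rank exactly when the algebra is smoothable \cite{BL}, and non-smoothable Gorenstein algebras account for the difference between secant varieties and cactus varieties.

Conner and Micha\l{}ek \cite{CM} attached to a tensor a list of intersection numbers, its \emph{characteristic numbers}. Their generating function is a Lorentzian polynomial. Micha\l{}ek \cite[Section 4]{Mic} asked whether such invariants can distinguish cactus border rank from border rank, and which properties of an algebra they record. Jagie\l{}\l{}a, Pielasa and Shatsila \cite{JPS} showed that they recognise Gorenstein algebras and local complete intersections. They also observed that the characteristic numbers of a smoothable algebra are at most the mixed Eulerian numbers, and proposed this bound as a possible test for non-smoothability \cite[Corollary 1.5]{JPS}.

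We prove that characteristic numbers do detect non-smoothable algebras, including a Gorenstein one. Earlier ways of separating secant varieties from cactus varieties use deformation theory \cite{GMR} or ranks of nonlinear flattenings \cite{DM}. As far as we know, no separation by characteristic numbers was available.

\subsection{Non-smoothability encoded in characteristic numbers}

Let $A$ be an algebra of dimension $n$. We regard $A^*$ as a space of symmetric matrices, sending $\varphi$ to the form $(a,b)\mapsto\varphi(ab)$. Restrict the $i\times i$ minors to a general $\PP^d\subset\PP(A^*)$ and take $d$ general linear combinations. Let $\gamma_A(i,d)$ be the number of their common zeros outside the base locus. This is one of the characteristic numbers of $A$, and it is at most $i^d$.

Let $D$ be the apolar algebra of the determinant of the generic symmetric $3\times3$ matrix. It is Gorenstein, with Hilbert function $(1,6,6,1)$.

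\begin{theorem}[Theorem \ref{t:main}]\label{i:main}
An algebra $A$ of dimension $14$ is isomorphic to $D$ if and only if
\begin{equation}\label{e:four}
\gamma_A(13,13)\neq0,\qquad \gamma_A(3,7)<3^7,\qquad \gamma_A(5,6)=5^6,\qquad \gamma_A(7,2)<7^2 .
\end{equation}
No smoothable algebra satisfies these conditions.
\end{theorem}

The dimension is optimal among Gorenstein algebras, since all those of dimension at most $13$ are smoothable \cite{CJN}.

As in \cite{JPS}, we call a tensor in $\CC^n\otimes\CC^n\otimes\CC^n$ \emph{$1$-generic} if each of its three flattenings contains an invertible matrix. For such tensors we get a positive answer to Micha\l{}ek's question, in the following form.

\begin{corollary}[Corollary \ref{c:tensor}]
There is a $1$-generic tensor in $\CC^{14}\otimes\CC^{14}\otimes\CC^{14}$ of cactus rank $14$ such that every $1$-generic tensor with the same Lorentzian polynomial has border rank at least $15$.
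\end{corollary}

Outside the Gorenstein locus we obtain infinitely many examples.

\begin{theorem}[Theorem \ref{t:nets}]\label{i:nets}
For every even $n\geq38$ there is an algebra of dimension $n$ whose list of characteristic numbers is not that of any smoothable algebra.
\end{theorem}

Both proofs use the fact that characteristic numbers determine the dimensions of the rank loci in $\PP(A^*)$. In Theorem \ref{i:main} these dimensions force the algebra to come from a cubic fourfold with very degenerate polar quadrics. Severi's theorem on the Veronese surface then identifies the cubic.

\subsection{Upper bounds and the Hilbert schemes of points}

The criteria above combine upper and lower bounds on different characteristic numbers. We next consider the test proposed in \cite{JPS}, which uses upper bounds alone.

A quotient $\CC[x_1,\dots,x_d]/I$ is \emph{very compressed} if $(x_1,\dots,x_d)^{r+1}\subset I\subset(x_1,\dots,x_d)^r$ for some $r$. This class contains Iarrobino's examples \cite{Iar72}. It also contains all local algebras with $\mm^3=0$, among them the non-smoothable algebras with Hilbert function $(1,4,3)$, see \cite{CEVV}.

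\begin{theorem}[Theorem \ref{t:compressed}]\label{i:compressed}
A general very compressed algebra with given Hilbert function has the same characteristic numbers as some smoothable algebra. The characteristic numbers of every very compressed algebra are at most the mixed Eulerian numbers.
\end{theorem}

Thus characteristic numbers do not always decide smoothability, and the mixed Eulerian bound detects none of these classical examples. Upper bounds become effective when we first take the Kronecker product of the structure tensor with a fixed tensor. In Subsection \ref{s:kronecker} we define in this way, for each $p\geq1$, a characteristic number $\kappa_p(A)$.

\begin{theorem}[Theorem \ref{t:kronecker}]
Every smoothable algebra of dimension $n$ satisfies $\kappa_p(A)\leq\binom{2p}{p}^n$. For $p=2^{10}$ this inequality fails for infinitely many explicit local algebras with $\mm^3=0$.
\end{theorem}

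We do not settle whether some algebra that is not very compressed exceeds the mixed Eulerian bound itself.

\section{Preliminaries}

\subsection{Algebras}

All algebras are commutative, associative, unital and finite over $\CC$. Smoothability can be tested in any embedding into an affine space, because generators lift along a deformation.

The dual $A^*$ is an $A$-module, with $(a\varphi)(b)=\varphi(ab)$. The \emph{rank} of $\varphi\in A^*$ is the rank of the form $(a,b)\mapsto\varphi(ab)$, which equals $\dim A\varphi$. The \emph{rank loci} of $A$ are
\[
R_j=\{[\varphi]\in\PP(A^*)\colon \rk\varphi\leq j\}.
\]

Suppose that $(A,\mm)$ is local. We put $h_i=\dim\mm^i/\mm^{i+1}$ and $M_i=(A/\mm^{i+1})^*\subset A^*$. The \emph{socle degree} is the largest $s$ with $\mm^s\neq0$. A functional $\varphi\in M_2$ induces a quadratic form $q_\varphi$ on $\mm/\mm^2$, which vanishes exactly when $\varphi\in M_1$.

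We identify a homogeneous polynomial $f$ on a vector space $V$ with its symmetric multilinear form. The ring $\Sym V$ acts on polynomials by differentiation, and the \emph{apolar algebra} of $f$ is $\Sym V/\Ann f$.

\begin{lemma}\label{l:rank}
Let $A$ be local and $\varphi\in A^*\setminus M_1$. Then $\rk(\varphi+\psi)=\rk\varphi$ for all $\psi\in M_1$. If $\varphi\in M_2$, then $\rk\varphi=2+\rk q_\varphi$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, $\rk\varphi=1+\dim\mm\varphi$. Every non-zero submodule of $A^*$ contains the line $M_0$, and $\mm\psi\subset M_0$. So $\mm\varphi$ and $\mm(\varphi+\psi)$ both contain $M_0$ and agree modulo $M_0$. If $\varphi\in M_2$, then $\mm\varphi/M_0$ is the image of $q_\varphi$ in $(\mm/\mm^2)^*$.
\end{proof}

\begin{lemma}\label{l:structure}
Let $A$ be an algebra with $\dim R_2=\dim R_4=e\geq2$. Then:
\begin{enumerate}
\item $A$ is local and $h_1=e$,
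\item every $\varphi\notin M_1$ has rank at least $5$,
\item if the socle degree $s$ is at least $3$, then $h_2\geq3$ and $h_{s-1}\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
A functional of rank $j$ factors through a quotient algebra of dimension $j$. Hence $R_2$ is the union of finitely many lines, one for each pair of maximal ideals, and of the spaces $\PP((A/\mm^2)^*)$. So some maximal ideal has $\dim\mm/\mm^2=e$. The evaluation at a second maximal ideal would span, together with $(A/\mm^2)^*$, a $\PP^{e+1}$ inside $R_3$. This proves the first claim. If $\varphi\notin M_1$ had rank at most $4$, then $R_4$ would contain $\PP(\CC\varphi+M_1)=\PP^{e+1}$ by Lemma \ref{l:rank}. This proves the second.

For the third, choose $\varphi$ not vanishing on $\mm^s$. It induces a form $f$ of degree $s$ on $\mm/\mm^2$. The apolar algebra of $f$ is a quotient of $\gr A$, so its Hilbert function satisfies $g_i\leq h_i$. It also satisfies $g_i=g_{s-i}$.

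The derivatives of $f$ of order $s-2$ are the quadrics $q_{a\varphi}$ with $a\in\mm^{s-2}$. They form a space of dimension $g_2$ and involve only $g_1$ variables. By the second claim and Lemma \ref{l:rank}, the non-zero ones have rank at least $3$. Thus $g_{s-1}=g_1\geq3$. By Macaulay's bound, $g_2\leq2$ would imply $g_i\leq2$ for all $i\geq2$, so $g_2\geq3$. Every pencil of conics has a singular member, so $g_1\neq3$. Therefore $g_{s-1}\geq4$.
\end{proof}

\subsection{Characteristic numbers}

Let $L$ be a linear space of $n\times n$ matrices, and put $N=\dim\PP(L)$. For each $i\leq n-1$ not exceeding the maximal rank in $L$, the $i\times i$ minors define a rational map on $\PP(L)$. Let $X_L$ be the closure of the graph of all these maps, and let $L_i$ be the pullback of the hyperplane class under the $i$-th one. If $L$ consists of symmetric matrices and contains an invertible one, then $X_L$ is the strict transform of $\PP(L)$ in the variety of complete quadrics.

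For $b_1+\dots+b_{n-1}=N$, the \emph{characteristic number} of $L$ indexed by $b$ is
\[
c^L_b=[X_L]\cdot L_1^{b_1}\cdots L_{n-1}^{b_{n-1}}.
\]
As in \cite{JPS}, we set $c^L_b=0$ if $b_i>0$ for some $i$ above the maximal rank. The \emph{Lorentzian polynomial} $[X_L]\cdot(\sum t_iL_i)^N$ carries the same information as the list of all $c^L_b$. For a tensor one takes $L$ to be a flattening, and for an algebra one takes $L=A^*$. The characteristic numbers of $\CC^n$ are the mixed Eulerian numbers $e_b$. In this notation,
\[
\gamma_A(i,d)=[X_{A^*}]\cdot L_1^{N-d}L_i^d .
\]
By \cite[Proposition 1.1]{JPS}, an algebra of dimension $n$ is Gorenstein if and only if $\gamma_A(n-1,n-1)\neq0$.

By Bertini's theorem, $c^L_b$ counts the solutions, outside the base loci, of a system consisting of $b_i$ general combinations of $i\times i$ minors for each $i$. These solutions are simple, so they persist under small changes of $L$ and of the system. Hence characteristic numbers cannot increase under specialisation of $L$. We refer to this as \emph{semicontinuity}.

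\begin{lemma}\label{l:codim}
Let $A$ have dimension $n$, and let $1\leq j\leq n-2$ and $1\leq d\leq n-1$. Then
\[
\gamma_A(j+1,d)\leq(j+1)^d,
\]
with equality if and only if $\codim R_j>d$. If the minors of size $j+1$ are not all zero, then their greatest common divisor has degree $j+1-\gamma_A(j+1,1)$.
\end{lemma}

\begin{proof}
The base locus of these minors is $R_j$. If $\codim R_j>d$, then a general $\PP^d$ misses it, and B\'ezout's theorem gives equality. Otherwise the common zero set of the $d$ forms on $\PP^d$ has a component meeting $R_j$, in addition to the points being counted. The degrees of all components add up to at most $(j+1)^d$ by \cite[Example 12.3.1]{Ful}, so the inequality is strict. The last claim follows by restricting to a general line.
\end{proof}

\section{Characterisation of non-smoothable algebras}

\subsection{A Gorenstein algebra of dimension 14}

We need two lemmas on the symmetric determinant. The first recognises it from the ranks of its polar quadrics $f_a=f(a,-,-)$. The proof uses the classical symmetry between the conditions $b\in\ker f_a$ and $a\in\ker f_b$; see \cite{BFP} for its use in the study of Hessians of cubics. It also uses Severi's theorem \cite{Sev,Dal}: an irreducible non-degenerate surface in $\PP^5$ whose secant variety is not all of $\PP^5$ is a cone or the Veronese surface.

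\begin{lemma}\label{l:cubic}
Let $f$ be a cubic form on a six-dimensional space $V$. Suppose that $\rk f_a\geq3$ for all $a\neq0$, and that the locus $\{[a]\colon\rk f_a\leq4\}\subset\PP(V)$ has dimension at least $4$. Then, in suitable coordinates, $f$ is the symmetric $3\times3$ determinant.
\end{lemma}

\begin{proof}
Write $K_a=\ker f_a$, so that $\dim K_a\leq3$ for $a\neq0$. Choose an irreducible hypersurface $Y\subset\PP(V)$ on which $\dim K_a\geq2$. Let $[a]\in Y$ be general, and let $T\subset V$ be the affine tangent hyperplane of $Y$ at $a$. Differentiating a local section of the kernel bundle along $Y$ gives
\[
f(v,b,b')=0\qquad\text{for all }v\in T\text{ and }b,b'\in K_a .
\]
So the quadratic map $b\mapsto f(b,b,-)$ sends $K_a$ into the line $T^\perp$. Since $\dim K_a\geq2$, it vanishes at some $b\neq0$. This $[b]$ is a singular point of the cubic $\{f=0\}$, and $a\in K_b$.

Consequently the variety
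\[
\{([a],[b])\in Y\times\operatorname{Sing}\{f=0\}\colon f(a,b,-)=0\}
\]
has an irreducible component dominating $Y$. Let $Z$ be the image of this component in the second factor. The spaces $\PP(K_b)$, for general $[b]\in Z$, cover a dense subset of $Y$. They have dimension at most $2$, so $\dim Z\geq2$. On the other hand, differentiating $f(b,b,-)=0$ along $Z$ shows that $\PP(K_b)$ contains the embedded tangent space of $Z$ at $[b]$. Hence $Z$ is a surface, $\PP(K_b)$ is its tangent plane at a general point, and these tangent planes cover a dense subset of $Y$.

The tangent planes of a cone sweep out at most a threefold, so $Z$ is not a cone. A line through two singular points of a cubic lies on the cubic. Thus $f$ vanishes on the secant variety of $Z$, and in particular on $Y$.

Suppose that $Z$ lies in a hyperplane $\{\ell=0\}$. Then $Y$ equals this hyperplane, so $f=\ell q$ for a quadric $q$. For $[a]\in Y$ the quadric $f_a$ is then divisible by $\ell$ and has rank at most $2$, a contradiction.

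By Severi's theorem, $Z$ is the Veronese surface. Its secant variety is the irreducible cubic defined by the symmetric determinant, and $f$ vanishes on it.
\end{proof}

The second lemma is a form of the classical tangent space argument for the Hilbert function $(1,6,6,1)$, see \cite{Iar84,CJN}. We include a proof that needs no computer.

\begin{lemma}\label{l:nonsmoothable}
The algebra $D$ is not smoothable.
\end{lemma}

\begin{proof}
Let $V$ be the space of symmetric $3\times3$ matrices, $S=\Sym V$ and $I=\Ann(\det)$. The ideal $J$ of $14$ reduced points in $\mathbb A^6$ has $\dim S/J^2=14\cdot7=98$. This dimension is upper semicontinuous on the Hilbert scheme. It therefore suffices to prove that $\dim S/I^2\leq90$. The dimension of $(S/I^2)_k$ is that of the space of forms of degree $k$ annihilated by $I^2$.

The determinant has degree at most one along each direction of rank one. So $I$ contains the square of $vv^\top\in V=S_1$ for every $v\in\CC^3$. Hence a quartic $G$ annihilated by $I^2$ has the following property:
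\begin{equation}\label{e:quartic}
\text{the coefficient of }s^2t^2\text{ in }G(s\,vv^\top+t\,ww^\top)\text{ vanishes for all }v,w\in\CC^3.
\end{equation}
The quartics satisfying \eqref{e:quartic} form a $\mathrm{GL}_3$-submodule. The module of all quartics on $V$ is multiplicity free, with highest weight vectors
\[
\Delta_1^4,\qquad\Delta_1^2\Delta_2,\qquad\Delta_2^2,\qquad\Delta_1\Delta_3,
\]
where $\Delta_i$ is the $i$-th leading principal minor \cite[Section 5.7]{GW}. For $v=(1,0,0)$ and $w=(1,1,0)$ we get $\Delta_1=s+t$ and $\Delta_2=st$, so the first three vectors violate \eqref{e:quartic}. Thus $G$ lies in the six-dimensional module $V^*\cdot\det$.

Now let $G$ be a quintic annihilated by $I^2$. All its partial derivatives are divisible by $\det$. By Euler's formula, $G=H\det$ for a quadric $H$. Differentiating and using that $\det$ is irreducible, we see that $\det$ divides $H$. So $G=0$, and
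\[
\dim S/I^2\leq1+6+21+56+6=90.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:main}
Let $A$ be an algebra of dimension $14$. The following are equivalent:
\begin{enumerate}
\item $A$ is isomorphic to $D$,
\item $A$ and $D$ have the same characteristic numbers,
\item $A$ satisfies \eqref{e:four}.
\end{enumerate}
If they hold, then $A$ is not smoothable.
\end{theorem}

\begin{proof}
By Lemma \ref{l:codim} and the Gorenstein criterion recalled before it, \eqref{e:four} says that
\begin{equation}\label{e:dims}
A\text{ is Gorenstein},\qquad\dim R_2\geq6,\qquad\dim R_4\leq6,\qquad\dim R_6\geq11.
\end{equation}

Consider first any local Gorenstein algebra with Hilbert function $(1,6,6,1)$. A generator $\varphi$ of $A^*$ induces a cubic $f$ on $V=\mm/\mm^2$. Functionals outside $M_2$ do not vanish on the socle, so they have rank $14$. The map $a\mapsto a\varphi$ induces an isomorphism $V\to M_2/M_1$, and $q_{a\varphi}=f_a$. By Lemma \ref{l:rank}, for $2\leq j\leq13$,
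\begin{equation}\label{e:cone}
R_j\text{ is the cone with vertex }\PP(M_1)=\PP^6\text{ over }\{[a]\in\PP(V)\colon\rk f_a\leq j-2\}.
\end{equation}
For the symmetric determinant, the polar quadrics at matrices of rank $1$, $2$ and $3$ have rank $3$, $4$ and $6$, as one checks on diagonal matrices. So $D$ has $R_2=R_4=\PP^6$ and $\dim R_6=11$. This shows that the second condition implies the third. The first clearly implies the second.

Now assume \eqref{e:dims}. Lemma \ref{l:structure} applies with $e=6$, so $A$ is local, $h_1=6$ and $\dim\mm^2=7$. Let $s$ be the socle degree. Since $A$ is Gorenstein, $h_s=1$, and so $s\geq3$. If $s\geq4$, the same lemma gives
\[
7\geq h_2+h_{s-1}+h_s\geq3+4+1,
\]
which is false. Thus the Hilbert function is $(1,6,6,1)$.

By \eqref{e:dims} and \eqref{e:cone}, the cubic $f$ satisfies the hypotheses of Lemma \ref{l:cubic}. Hence its apolar algebra is $D$. This algebra is a quotient of $\gr A$ of the same dimension, so $\gr A\cong D$. By a theorem of Elias and Rossi \cite{ER}, a local Gorenstein algebra with Hilbert function $(1,e,e,1)$ is isomorphic to its associated graded algebra. So $A\cong D$. The last assertion is Lemma \ref{l:nonsmoothable}.
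\end{proof}

\begin{corollary}\label{c:tensor}
The structure tensor of $D$ is $1$-generic and has cactus rank $14$. Every $1$-generic tensor in $\CC^{14}\otimes\CC^{14}\otimes\CC^{14}$ with the same Lorentzian polynomial has border rank at least $15$.
\end{corollary}

\begin{proof}
For a generator $\varphi$ of $D^*$, the structure tensor is isomorphic to $(a,b,c)\mapsto\varphi(abc)$. This tensor is $1$-generic. It lies in the linear span of $\Spec D$, embedded diagonally in the Segre variety $\PP(D^*)^3$. So its cactus rank is at most $14$, and it is at least $14$ because the tensor is concise.

A $1$-generic tensor of this format has border rank at least $14$. If equality holds, it is isomorphic to the structure tensor of a smoothable Gorenstein algebra, see \cite{BL} and \cite[Section 5.6]{Lan}. By Theorem \ref{t:main}, the characteristic numbers of that algebra differ from those of $D$.
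\end{proof}

\subsection{Algebras defined by nets of quadrics}

Let $C_m$ be the apolar algebra of the net spanned by
\[
\sum_{i=1}^m x_i^2,\qquad\sum_{i=1}^m x_iy_i,\qquad\sum_{i=1}^m y_i^2 .
\]
It has Hilbert function $(1,2m,3)$. The members of the net have rank $m$ along a conic and rank $2m$ elsewhere.

We use Strassen's inequality \cite{Str83}: the tensor given by three $e\times e$ matrices $1,B,C$ has border rank at least $e+\frac12\rk[B,C]$. Closely related rank conditions were applied to smoothability in \cite{CEVV,EV}. What we add is that characteristic numbers alone can force the commutator to have large rank.

\begin{lemma}\label{l:net}
Let $Q$ be a net of $2m\times2m$ matrices whose non-zero members have rank at least $m$. Suppose that $\det Q\neq0$, and that the greatest common divisor $q$ of the minors of size $m+1$ has degree $2$. Then $Q$, viewed as a tensor, has border rank at least $2m+m/4$.
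\end{lemma}

\begin{proof}
Consider the Smith normal form of $Q$ over the local ring of any irreducible curve in $\PP^2$. The first $m$ invariant factors are units, and the next one is $q$. So $q^m$ divides $\det Q$. The degrees agree, so the last $m$ invariant factors all equal $q$. Hence $qQ^{-1}$ has no poles, and its entries are linear forms.

Multiplying by the inverse of an invertible member, we may write $Q=z-X$ with $X=xB+yC$. After completing the square, we may also assume that $q=z^2-\beta(x,y)$. Since $q\,(z-X)^{-1}$ is polynomial, $X^2=\beta(x,y)$. Choose the coordinates $x,y$ so that $\beta$ is diagonal. Then $BC=-CB$, so $[B,C]=2BC$. By Strassen's inequality it is enough to show that $\rk BC\geq m/2$.

If $\beta\neq0$, we may assume that $B$ is invertible. Then $\rk BC=\rk C\geq m$.

If $\beta=0$, each non-zero $X$ has rank $m$ and $\ker X=\im X$. The kernels form a vector bundle $\cK$ on $\PP^1$, and $X$ gives an exact sequence
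\[
0\to\cK\to\cO^{2m}\to\cK(1)\to0 .
\]
It follows that $\deg\cK=-m/2$, and that every summand of $\cK$ is $\cO$ or $\cO(-1)$. So $\ker B\cap\ker C=H^0(\cK)$ has dimension $m/2$. As $\im C=\ker C$, we get $\rk BC=m/2$.
\end{proof}

\begin{theorem}\label{t:nets}
Let $m\geq17$. No algebra of dimension $2m+4$ with the same characteristic numbers as $C_m$ is smoothable.
\end{theorem}

\begin{proof}
Let $A$ be such an algebra. By Lemma \ref{l:rank}, $C_m$ has $R_2=R_4=R_{m+1}=\PP^{2m}$. By Lemma \ref{l:codim}, these three loci have dimension $2m$ for $A$ as well. Lemma \ref{l:structure} shows that $A$ is local with $h_1=2m$, so $\dim\mm^2=3$. Its last part then gives $\mm^3=0$.

In a basis adapted to the powers of $\mm$, the matrix of $\varphi=(\varphi_0,\varphi_1,\varphi_2)\in A^*$ is
\[
\begin{pmatrix}
\varphi_0&\varphi_1&\varphi_2\\
\varphi_1^\top&Q(\varphi_2)&0\\
\varphi_2^\top&0&0
\end{pmatrix},
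\]
where $Q$ is a net of symmetric $2m\times2m$ matrices. Since $\dim R_{m+1}=2m$, the non-zero members of $Q$ have rank at least $m$.

Away from the locus $\varphi_2=0$, which has codimension $3$, row and column operations locally turn this matrix into the direct sum of $Q$, a $2\times2$ identity block and a zero block. So its minors of size $j+2$ have the same greatest common divisor as the minors of $Q$ of size $j$. Applying this and Lemma \ref{l:codim} to $C_m$ gives
\[
\gamma_A(m+3,1)=m+1,\qquad\gamma_A(2m+2,1)=2 .
\]
For $A$, the second equality shows that $\det Q\neq0$. The first shows that the minors of $Q$ of size $m+1$ have a greatest common divisor of degree $2$.

By Lemma \ref{l:net}, $Q$ has border rank greater than $2m+4$. But $Q$ is a restriction of the structure tensor of $A$, which would have border rank $2m+4$ if $A$ were smoothable.
\end{proof}

\section{Bounds on characteristic numbers}

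\subsection{Very compressed algebras}

Let $S=\CC[x_1,\dots,x_d]$. Fix $r\geq1$ and $1\leq f\leq\dim S_r$, and put $h=\dim S_{<r}$ and $n=h+f$. Let
\[
E=\bigl(S/(x_1,\dots,x_d)^{r+1}\bigr)^*=S_{<r}^*\oplus S_r^*,
\]
viewed as a space of symmetric matrices. An $f$-dimensional subspace $W\subset S_r^*$ determines a very compressed algebra $A_W$ of dimension $n$, with $A_W^*=S_{<r}^*\oplus W$. Every very compressed algebra other than $\CC$ has this form. The matrix of $\varphi\in A_W^*$ in $E$ is the pullback of its matrix on $A_W$ along a surjection, so the two give the same spaces of minors.

Let $X$ be the closure of the graph of the rational maps on $\PP(E)$ given by the minors and by the projection to $\PP(S_r^*)$. The projection becomes a surjective morphism $\pi\colon X\to\PP(S_r^*)$. Let $X^\circ\subset X$ be the open set of functionals of maximal rank that do not lie in $S_{<r}^*$. We call $W$ \emph{transverse} if no component of $\pi^{-1}(\PP(W))$ is contained in $X\setminus X^\circ$.

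\begin{lemma}\label{l:transverse}
All algebras $A_W$ with $W$ transverse have the same characteristic numbers. Moreover, let $\mathcal W=(W_t)_{t\in T}$ be a family of $f$-dimensional subspaces over an irreducible variety. If the evaluation map $\PP(\mathcal W)\to\PP(S_r^*)$ is smooth, then $W_t$ is transverse for general $t$.
\end{lemma}

\begin{proof}
The scheme $\pi^{-1}(\PP(W))$ is cut out by the pullbacks of $\dim S_r-f$ hyperplanes, so all its components have dimension at least $n-1$. Its intersection with $X^\circ$ is an open subscheme of $\PP(A_W^*)=\PP^{n-1}$. If $W$ is transverse, the scheme is therefore irreducible, generically reduced and birational to $X_{A_W^*}$. In that case $A_W^*$ has the same maximal rank as $E$, and the projection formula gives
\[
c_b^{A_W}=[X]\cdot(\pi^*H)^{\dim S_r-f}\cdot\prod_iL_i^{b_i},
\]
where $H$ is the hyperplane class. The right-hand side does not depend on $W$.

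If the evaluation map is smooth, the fibre product of $\PP(\mathcal W)$ and $X\setminus X^\circ$ over $\PP(S_r^*)$ has dimension at most $\dim T+n-2$. Its fibre over a general $t$ has dimension at most $n-2$, so it contains no component of $\pi^{-1}(\PP(W_t))$.
\end{proof}

\begin{theorem}\label{t:compressed}
For general $W$ there is a smoothable algebra $A_{W'}$ with the same characteristic numbers as $A_W$. For every $W$ and every $b$ we have $c_b^{A_W}\leq e_b$.
\end{theorem}

\begin{proof}
Lemma \ref{l:transverse} applies to the tautological family on the Grassmannian, so a general $W$ is transverse. We need a transverse $W'$ with $A_{W'}$ smoothable.

Let $T\subset(\CC^d)^n$ be the dense open set of tuples $P=(p_1,\dots,p_n)$ with two properties: any $h$ of the points impose independent conditions on $S_{<r}$, and all $n$ impose independent conditions on $S_{\leq r}$. Identify $E$ with $S_{\leq r}^*$ and define
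\[
\Sigma\colon T\times\CC^n\to E,\qquad\Sigma(P,c)(g)=\sum_ic_i\,g(p_i).
\]
The space $W_P=\Sigma(\{P\}\times\CC^n)\cap S_r^*$ has dimension $f$.

The flat limit of the rescaled tuples $\lambda P$, as $\lambda\to0$, is defined by the top degree forms of the ideal of $P$. There are no such forms in degrees below $r$. They fill $W_P^\perp$ in degree $r$, and all of $S_j$ for $j>r$. So the limit is $\Spec A_{W_P}$, and $A_{W_P}$ is smoothable.

The total space of the family $(W_P)$, without its zero section, is $\Sigma^{-1}(S_r^*\setminus0)$. We claim that $\Sigma$ is a submersion at each point $(P,c)$ of this set. The functional $\Sigma(P,c)$ vanishes on $S_{<r}$ and $c\neq0$, so more than $h$ of the $c_i$ are non-zero. As in Terracini's lemma, a polynomial $g\in S_{\leq r}$ annihilating the image of $d\Sigma$ satisfies
\[
g(p_i)=0\quad\text{and}\quad c_i\nabla g(p_i)=0\qquad\text{for all }i .
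\]
Its partial derivatives lie in $S_{<r}$ and vanish at $h$ of the points, so they are zero. Hence $g=0$, which proves the claim.

By base change, the evaluation map of the family $(W_P)$ is smooth. So $W_P$ is transverse for general $P$, which proves the first assertion. The second follows by applying semicontinuity twice: once on the Grassmannian, and once to a smoothing of $A_{W_P}$.
\end{proof}

\subsection{Kronecker products}\label{s:kronecker}

Let $A$ be an algebra of dimension $n$. Consider the linear space of endomorphisms of $A^p\oplus A\oplus A^p$ of the form
\[
\begin{pmatrix}
s\cdot1_p&u&0\\
0&s&w\\
0&0&s\cdot1_p
\end{pmatrix},
\]
where $s\in A$, $u\in A^p$ is a column and $w\in A^p$ is a row. It is a flattening of the Kronecker product of the structure tensor of $A$ with a tensor depending only on $p$. We define $\kappa_p(A)$ to be its last characteristic number $c_{0,\dots,0,N}$, that is, the degree of the closure of the set of inverses of its elements.

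\begin{lemma}\label{l:kappa}
The number $\kappa_p(A)$ is the degree of the affine cone
\[
Y_p(A)=\overline{\{(g,u,w,g^{-1}uw)\colon g\in A^\times,\ u,w\in A^p\}}\subset A\oplus A^p\oplus A^p\oplus A^{p\times p}.
\]
If $A$ is smoothable, then $\kappa_p(A)\leq\binom{2p}p^n$.
\end{lemma}

\begin{proof}
The blocks of the inverse matrix are $s^{-1}$, $-s^{-2}u$, $-s^{-2}w$ and $s^{-3}uw$. Renaming the first three gives the description of the cone. The variety $Y_p(\CC)$ is the cone over the Segre variety $\PP^p\times\PP^p$, of degree $\binom{2p}p$, and $Y_p(\CC^n)=Y_p(\CC)^n$. The bound follows by semicontinuity.
\end{proof}

Fix positive integers $p,K,t$, and consider the following spaces of Laurent polynomials:
\[
V=\langle x^iy^\alpha\colon0\leq i<t,\ -p<\alpha<pK\rangle,\qquad
U=\langle x^iy^{2pk}\colon0\leq i\leq2t-2,\ 0\leq k<K\rangle .
\]
We make the external direct sum $A_{p,K,t}=\CC\oplus V\oplus U$ into a graded algebra, with $V$ in degree $1$ and $U$ in degree $2$. To multiply two elements of $V$, multiply them as Laurent polynomials and delete the monomials that do not belong to $U$. Products of degree at least $3$ are zero.

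The next proof degenerates a system of equations to a product of factorisation problems. The quadratic weights are borrowed from Strassen's degeneration of matrix multiplication to a diagonal tensor \cite{Str87}.

\begin{lemma}\label{l:lower}
We have $\kappa_p(A_{p,K,t})\geq\binom{2t-2}{t-1}^{p^2K}$.
\end{lemma}

\begin{proof}
It is enough to find an affine subspace whose intersection with $Y_p(A_{p,K,t})$ has that many isolated points. Index the entries of $u$ and $w$ by $a,b\in\{0,\dots,p-1\}$, and fix $\varepsilon\neq0$. Impose the affine linear conditions that $g=1$ and that $u_a,w_b$ are elements of $V$ of the form
\[
u_a=\sum_{0\leq\alpha+a<pK}\varepsilon^{\alpha^2+4a\alpha}\,u_{a,\alpha}(x)\,y^\alpha,\qquad
w_b=\sum_{0\leq\beta+b<pK}\varepsilon^{\beta^2+4b\beta}\,w_{b,\beta}(x)\,y^\beta .
\]
Here each $u_{a,\alpha}$ is monic of degree $t-1$, and each $w_{b,\beta}$ has degree at most $t-1$.

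Fix $a$, $b$ and $0\leq k<K$. The terms contributing to the coefficient of $y^{2pk}$ in $u_aw_b$ have
\[
\alpha=pk+b-a+\delta,\qquad\beta=pk+a-b-\delta
\]
for some $\delta\in\mathbb Z$. For these terms,
\[
\alpha^2+4a\alpha+\beta^2+4b\beta=\chi(a,b,k)+2\delta^2,
\]
where $\chi(a,b,k)$ does not depend on $\delta$.

Choose a polynomial $F(x)$ of degree $2t-2$ with distinct roots. For all $(a,b,k)$, require the coefficient of $y^{2pk}$ in $u_aw_b$ to equal $\varepsilon^{\chi(a,b,k)}F$. These are affine linear conditions on the last block of coordinates of $Y_p$. After dividing by $\varepsilon^{\chi(a,b,k)}$, they read
\[
u_{a,\,pk+b-a}\cdot w_{b,\,pk+a-b}+O(\varepsilon^2)=F .
\]
Each unknown polynomial occurs in the leading term of exactly one equation. So at $\varepsilon=0$ the system splits into $p^2K$ independent problems. Each asks for a monic divisor of $F$ of degree $t-1$, and has $\binom{2t-2}{t-1}$ solutions. These solutions are simple, because the two factors are coprime. Hence all of them persist as isolated solutions for small $\varepsilon\neq0$.
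\end{proof}

\begin{theorem}\label{t:kronecker}
Let $p=2^{10}$, $K=4p$ and $t\geq2^{16}$, and put $n=\dim A_{p,K,t}$. Then
\[
\kappa_p(A_{p,K,t})>\binom{2p}p^n\geq\kappa_p(A')
\]
for every smoothable algebra $A'$ of dimension $n$. The first inequality also holds for a general algebra with the same Hilbert function as $A_{p,K,t}$.
\end{theorem}

\begin{proof}
We have $n=1+t(pK+p-1)+(2t-1)K\leq t(4p^2+9p)$ and $\binom{2p}p\leq4^p/\sqrt p=2^{2p-5}$. Therefore
\[
\log_2\binom{2p}p^n\leq t(2p-5)(4p^2+9p)<8p^3t-2p^2t .
\]
Since $\binom{2t-2}{t-1}\geq2^{2t-3}/t$, Lemma \ref{l:lower} gives
\[
\log_2\kappa_p(A_{p,K,t})\geq8p^3t-4p^3(3+\log_2t).
\]
For $t\geq2^{16}$ we have $t>2p(3+\log_2t)$, which proves the first inequality. The second is Lemma \ref{l:kappa}, and the last assertion follows by semicontinuity.
\end{proof}

\end{document}
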